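\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Definition}[subsubsection]{Definition}
\newtheorem{Example}[subsubsection]{Example}
\newtheorem{Notation}[subsubsection]{Notation}
\newtheorem{Remark}[subsubsection]{Remark}
\newtheorem{Discussion}[subsubsection]{Discussion}
\newtheorem{Construction}[subsubsection]{Construction}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{IntroCorollary}[IntroTheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
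\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\clO}{\mathcal O}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ol}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{What is a family of stable log maps?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a family of fine-basic stable log maps is determined by its underlying family of stable maps and its logarithmic derivative, and that the derivatives which occur are cut out by explicit period equations. This holds for every fine log target over $\bC$, relative to any base, with negative contact orders allowed. For a simple normal crossings pair, it upgrades the bijection of Farajzadeh-Tehrani and Swaminathan between algebraic and symplectic log maps to an isomorphism of stacks. The fine saturated moduli stack is obtained by normalizing the toric varieties which the equations define.
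\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,D)$ be a smooth complex projective variety with a simple normal crossings (snc) divisor. Maps from smooth curves to $X$ with fixed tangency along $D$ have been compactified in algebraic geometry by means of log structures \cite{GS,Chen,AC}, and in symplectic topology by means of contact orders and meromorphic sections \cite{FT}. Farajzadeh-Tehrani and Swaminathan matched the points of these compactifications \cite[Theorems~A and~B]{FS}: a symplectic log map is the same as a fine-basic algebraic log map, and a finite additional choice turns it into a basic log map in the fine saturated (fs) sense.

As noted in \cite{FS}, the symplectic definition does not say what a family is. The comparison therefore sees neither the topology nor the scheme structure of the moduli space. The obvious guess, a family of stable maps in which every fibre is a symplectic log map, is wrong even over a disc (Example~\ref{exa:quintic}).

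In this article we supply the missing definition and prove that the comparison is an isomorphism of stacks. The idea is to replace the contact orders, which are discrete, by the logarithmic derivative of the map, which varies holomorphically and has the contact orders as its residues. The argument applies to any fine log target. In particular, it covers the central fibres of log smooth degenerations, a case left for future work in \cite[Section~1.2]{FS}.

\subsection{Main results}

Fix a morphism $X^\dagger\to B^\dagger$, either of fine log schemes locally of finite type over $\bC$ or of fine log complex spaces. We do not assume that it is log smooth or proper, or that the log structures are Zariski. For a pair $(X,D)$, we use the divisorial log structure and take $B^\dagger$ to be the point with trivial log structure.

\subsubsection{Log derivatives}

For a family $(C/S,x_1,\dots,x_n)$ of prestable curves, write $\omega=\omega_{C/S}(x_1+\dots+x_n)$. A \emph{log derivative} of a map $f:C\to X$ lying over $S\to B$ is an $\clO_C$-linear map
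\[
\nabla:f^*\Omega^1_{X^\dagger/B^\dagger}\to\omega
\]
which extends $df:f^*\Omega^1_{X/B}\to\omega$. No log structure on $C$ or $S$ enters this definition. Let $\fD$ be the stack of prestable maps with a log derivative. In the algebraic case, it is affine and of finite type over the stack $\fM(X/B)$ of prestable maps \cite[7.7.8]{EGA}. Every family of log maps has a log derivative.

\subsubsection{Families of symplectic log maps}\label{sss:intro-snc}

A \emph{family of symplectic log maps} is a family of prestable maps with a log derivative which satisfies the \emph{period conditions} at every point of the base. The general form of these conditions is Definition~\ref{def:period}. Here we state them for an snc pair with $D=D_1\cup\dots\cup D_r$.

Let $(L_j,\sigma_j)$ be the pullback to $C$ of $\clO_X(D_j)$ with its canonical section. A log derivative is then a collection of relative connections $\nabla_j:L_j\to L_j\otimes\omega$ with $\nabla_j\sigma_j=0$. Work over the analytic germ of $S$ at a point $s$, and let $C_v^\circ$ be the components of $C_s$ with the nodes and marked points removed. The first condition is the following.
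\begin{enumerate}
\item[(I)] Each $L_j$ has a single-valued flat frame $\zeta_{v,j}$ near each $C_v^\circ\subset C$.
\end{enumerate}
If it holds, then $\sigma_j=t_{v,j}\zeta_{v,j}$ for functions $t_{v,j}$ on $S$. Consider a node $zw=\varepsilon_e$, where $z$ is a coordinate on $C_v$ and $w$ is a coordinate on $C_{v'}$. There are a frame $h$ of $L_j$ near the node, an integer $\mu_{e,j}$ and a unit $c_{e,j}$ on $S$ such that
\begin{equation}\label{eqn:frames}
\zeta_{v,j}=c_{e,j}z^{\mu_{e,j}}h\qquad\text{and}\qquad\zeta_{v',j}=w^{-\mu_{e,j}}h.
\end{equation}
\begin{enumerate}
\item[(II)] The map $(\varepsilon,t,c)$ factors through the toric variety
\[
W=\text{closure of }\{t_{v',j}=c_{e,j}t_{v,j}\varepsilon_e^{\mu_{e,j}},\ \text{all coordinates nonzero}\},
\]
where the closure is taken with $\varepsilon_e,t_{v,j}\in\bC$ and $c_{e,j}\in\bC^\times$.
\end{enumerate}

\subsubsection{Comparison}

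Our log maps may have negative contact orders at the marked points, so they include the punctured maps of \cite{ACGS-punc}; see Remark~\ref{rem:punctured}.

\begin{IntroTheorem}[Theorem~\ref{thm:fine} \& Proposition~\ref{prop:points}]\label{A}
Taking the log derivative is an isomorphism from the stack $\fM^{\mathrm{fine}}$ of fine-basic log maps to $X^\dagger/B^\dagger$ onto the stack of families of symplectic log maps. The latter is a closed analytic substack of $\fD$. For an snc pair and nonnegative contact orders at the marked points, its points are the symplectic log maps of \cite{FS}.
\end{IntroTheorem}

Closedness has the following consequence. Over a reduced base, a collection of symplectic log maps on the fibres of a family of prestable maps comes from a family of log maps exactly when the log derivatives vary holomorphically.

\begin{IntroTheorem}[Theorem~\ref{thm:fs}]\label{B}
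For a family of symplectic log maps over $S$, the pullbacks of the normalizations of the toric varieties $W$ glue to a finite morphism $S^\sat\to S$. Its sections are in bijection with the fs-basic log maps lifting the family. If $S$ is a point and $Q$ is the fine-basic monoid, then
\[
S^\sat\cong\Spec\bC[Q^\sat]/(Q\setminus\{0\}),
\]
and there are exactly $|Q^\gp_{\mathrm{tor}}|$ lifts.
\end{IntroTheorem}

Thus the forgetful morphism from the stack of fs-basic log maps factors as
\[
\fM^{\mathrm{fs}}\xrightarrow[\text{Theorem~\ref{B}}]{\text{finite}}\fM^{\mathrm{fine}}\xhookrightarrow[\text{Theorem~\ref{A}}]{\text{closed analytic}}\fD\longrightarrow\fM(X/B).
\]

The period conditions are transcendental. For snc pairs they have a purely algebraic form. Let $\fL$ be the stack of $n$-pointed prestable curves of genus $g$ with $r$ line bundles and sections $(L_j,\sigma_j)$. Let $\fL^\nabla\to\fL$ parametrize connections $\nabla_j:L_j\to L_j\otimes\omega$ with $\nabla_j\sigma_j=0$. For $\bmu\in\bN^{n\times r}$, let $\fU_\bmu\subset\fL^\nabla$ be the locus where the curve is smooth and $\operatorname{div}\sigma_j=\sum_i\mu_{i,j}x_i$. Let $\fZ_\bmu$ be its reduced Zariski closure and let $\fZ^\nu_\bmu$ be the normalization.

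\begin{IntroTheorem}[Theorem~\ref{thm:closure}]\label{C}
The stacks of fine-basic and of fs-basic stable log maps to $(X,D)$ of class $\beta$ with contact orders $\bmu$ are, respectively,
\[
\ol{\mathcal M}_{g,n}(X,\beta)\times_\fL\fZ_\bmu\qquad\text{and}\qquad\ol{\mathcal M}_{g,n}(X,\beta)\times_\fL\fZ^\nu_\bmu.
\]
In particular, the first is a Zariski closed substack of $\fD$.
\end{IntroTheorem}

\begin{IntroCorollary}[Corollaries~\ref{cor:gromov} \&~\ref{cor:genus0}]\label{D}
In the setting of Theorem~\ref{C}, log Gromov convergence is convergence in the analytic topology of the fine-basic stack. In genus $0$, that stack is closed in $\ol{\mathcal M}_{0,n}(X,\beta)$. If moreover $D$ is smooth and irreducible, it is defined by the single equation $\nabla_\bmu\sigma=0$, where $\nabla_\bmu$ is the unique connection with the residues prescribed by $\bmu$.
\end{IntroCorollary}

\subsubsection{Ingredients of the proof}

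Theorem~\ref{A} rests on three observations.
\begin{itemize}
\item \textbf{Constants of integration.} On a family of log curves, the kernel of $\dlog$ consists of the sections pulled back from the base (Lemma~\ref{lem:kernel}). Locally, a log map is therefore its derivative together with finitely many constants of integration, which are sections of the log structure of the base.
\item \textbf{Gluing.} The local pieces glue exactly when these constants satisfy finitely many binomial equations, whose coefficients are exponentials of periods of the derivative (Theorem~\ref{thm:lifts}).
\item \textbf{Binomial systems.} Such equations have a universal solution, which lives on the inverse image of a toric variety (Proposition~\ref{prop:binomial}). This is a version in families of the consistency criterion of \cite[Section~3.3]{FS}.
\end{itemize}

\subsubsection{Earlier work}

Unsaturated log maps already occur in \cite[Section~3.7]{Chen}. Wise proved that they form an algebraic stack for any fine target \cite{Wise1}, and that a geometric point of this stack is determined by the underlying map and the contact orders \cite{Wise2}. We use the first of these results, and only to pass from complex spaces to schemes. For degenerations, symplectic log maps are defined in the semistable case in \cite{FT2}, and log enhancements of suitably transverse stable maps are counted in \cite[Section~5]{ACGS-dec}.

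Binomial equations in the smoothing parameters are familiar from the double ramification cycle \cite{Holmes}, and they are obtained from period equations for strata of differentials in \cite{BDG}. The log smoothness argument in the proof of Theorem~\ref{C} is due to Abramovich and Wise \cite{AW}, and the fs half of that theorem is close to their work. To our knowledge, the closed embedding into $\fD$ and the equations of its image are new.

\subsection{Future directions}

We work over $\bC$ with integrable targets. Lemma~\ref{lem:kernel} fails in positive characteristic, where one would presumably need higher jets in place of the first derivative. We also do not treat almost complex targets.

\subsection{Structure of the article}

Section~\ref{sec:binomial} treats binomial systems and Section~\ref{sec:curves} collects the calculus on log curves that we need. Section~\ref{sec:derivatives} contains the main argument, for an arbitrary fine log structure on a family of curves. Section~\ref{sec:maps} deduces Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:snc} specializes to snc pairs and proves Theorem~\ref{C} and Corollary~\ref{D}.

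\subsection{Conventions}

A \emph{space} is a Hausdorff complex analytic space, possibly non-reduced. We work with spaces unless schemes are mentioned. Schemes are locally of finite type over $\bC$ and carry the \'etale topology. All log structures are fine. We write $T^\dagger=(T,M_T)$ for a log space, $\alpha$ for the structure map and $\ol M_T$ for the ghost sheaf. Log structures are written multiplicatively and ghost sheaves additively. A point of a prestable curve is \emph{special} if it is a node or a marked point, and \emph{general} otherwise. The two branches at each node are given an arbitrary order. Stability is an open condition on the underlying map and plays no role until Section~\ref{sec:snc}.

\section{Binomial systems}\label{sec:binomial}

\subsection{Log geometry background}\label{ss:background}

For a fine monoid $Q$, let $V_Q^\dagger$ be $V_Q=\Spec\bC[Q]$ with its standard log structure. We use the following facts; see \cite{Ogus} and \cite[Section~2]{FS}.
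\begin{enumerate}[(a)]
\item For a log structure $M$ on a space, the map $M_x\to\ol M_x$ has a section, because $\clO_x^\times$ is divisible. Any section extends to a chart near $x$. In particular, $\ol M_x$ surjects onto the nearby stalks of $\ol M$.
\item A map of log structures is an isomorphism if it is one on ghost sheaves.
\item Log morphisms $T^\dagger\to V_Q^\dagger$ correspond to monoid maps $Q\to\Gamma(T,M_T)$.
\item The scheme $V_Q$ is reduced, its log structure is trivial on a dense open subset, and its normalization is $V_{Q^\sat}$.
\item A log space $Z^\dagger$ has a \emph{saturation}, which is universal for log morphisms from fs log spaces. In any chart $Z\to V_Q$, it is $Z^\sat=Z\times_{V_Q}V_{Q^\sat}$ with the chart $Q^\sat$.
\item A sharp fine monoid has a finite automorphism group, and it admits a map to $\bN$ which is positive on nonzero elements.
\end{enumerate}

\subsection{The universal solution}

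\begin{Definition}
A \emph{binomial system} on a space $S$ consists of finite sets $I$ and $J$, functions $a_i\in\Gamma(S,\clO_S)$ for $i\in I$, and pairs $(r_j,c_j)\in\bZ^I\times\Gamma(S,\clO_S^\times)$ for $j\in J$. Given a log space $T^\dagger$ and a morphism $T\to S$, a \emph{solution} over $T^\dagger$ is a collection of sections $g_i\in\Gamma(T,M_T)$ with
\[
\alpha(g_i)=a_i\quad(i\in I),\qquad g^{r_j}=c_j\ \text{ in }M_T^\gp\quad(j\in J).
\]
We call $g_i$ an \emph{unknown} and $a_i$ its \emph{value}.
\end{Definition}

\begin{Construction}\label{cons:toric}
Given a binomial system, let $\hat Q\subset\bZ^I$ be the submonoid generated by $\bN^I$ and the vectors $\pm r_j$, and put $W=V_{\hat Q}$. The surjection $\bN^I\oplus\bZ^J\to\hat Q$ embeds $W$ in $\bC^I\times(\bC^\times)^J$ as the closure of the torus $\{(x,(x^{r_j})_j):x\in(\bC^\times)^I\}$. Define
\[
\Pi=(a,c):S\to\bC^I\times(\bC^\times)^J.
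\]
The closed subspace $\Pi^{-1}(W)\subset S$ is cut out by the equations
\[
a^{n}=c^{k}a^{n'}\qquad\text{for all }n,n'\in\bN^I\text{ and }k\in\bZ^J\text{ with }n-n'=\textstyle\sum_jk_jr_j.
\]
We give it the log structure pulled back from $W^\dagger$.
\end{Construction}

\begin{Proposition}\label{prop:binomial}
The log space $\Pi^{-1}(W)$ represents the functor of solutions. Its ghost stalk at a point $s$ is the image of $\bN^I$ in the quotient of $\bZ^I$ by the vectors $r_j$ and by the basis vectors $\mathbf e_i$ for which $a_i(s)\ne0$.
\end{Proposition}

\begin{proof}
A solution defines a homomorphism $\bZ^I\to\Gamma(T,M_T^\gp)$ which sends $\pm r_j$ to units. It thus restricts to a monoid map $g:\hat Q\to\Gamma(T,M_T)$ with $\alpha(g(\mathbf e_i))=a_i$ and $\alpha(g(r_j))=c_j$. Conversely, every such monoid map is a solution, since $\hat Q^\gp=\bZ^I$ and $\alpha$ is injective on units. By \ref{ss:background}(c), these monoid maps are the log morphisms $T^\dagger\to W^\dagger$ whose underlying morphism is the restriction of $\Pi$. This proves the first assertion.

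The ghost stalk at $s$ is the quotient of $\hat Q$ by the face of monomials which do not vanish at $\Pi(s)$. That face is generated by the $\pm r_j$ and the $\mathbf e_i$ with $a_i(s)\neq0$.
\end{proof}

\section{Log curves}\label{sec:curves}

\begin{Notation}
In this section and the next, $\pi:C\to S$ is a family of pointed prestable curves over a space, and $d:\clO_C\to\omega$ is the relative differential. When working near a point $s\in S$, we freely shrink $S$ around $s$.
\end{Notation}

\subsection{Standard neighborhoods}

Every point $x\in C_s$ has arbitrarily small \emph{standard neighborhoods} $U$ of the following form. If $x$ is not a node, then $U=\{|z|<\rho\}\times S$, with $x$ at $z=0$. In this case $U$ meets the markings in $\{z=0\}$ if $x$ is marked and does not meet them otherwise. If $x$ is the node indexed by an edge $e$ of the dual graph, then
\[
U=\{zw=\varepsilon_e\}\subset\{|z|,|w|<\rho\}\times S,\qquad|\varepsilon_e|<\rho^2,
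\]
where $z$, $w$ and $\varepsilon_e$ are pulled back from a versal family, $z$ is the coordinate on the first branch, and $U$ meets no marking.

In each case $U\to S$ is open and surjective with connected fibres, and remains so after base change. Hence $\Gamma(U,\pi^{-1}\mathcal F)=\Gamma(S,\mathcal F)$ for every sheaf $\mathcal F$ on $S$.

Put $z^{[k]}=z^k$ for $k\ge0$. For $k<0$, put $z^{[k]}=w^{-k}$ if $x$ is a node and $z^{[k]}=0$ otherwise. Functions and sections of $\omega$ on $U$ have unique expansions
\[
\sum_ka_kz^{[k]}\qquad\text{and}\qquad\sum_kb_kz^{[k]}\frac{dz}z,
\]
with coefficients in $\clO_S$. Here the coefficient of a vanishing $z^{[k]}$ is taken to be zero, and $b_0=0$ if $x$ is general. The coefficient $b_0$ is the \emph{residue}. It equals $\frac1{2\pi i}$ times the integral over a circle $|z|=\rho'$, for $\rho'$ close to $\rho$.

\begin{Lemma}\label{lem:calculus}
The kernel of $d$ is $\pi^{-1}\clO_S$. A form on $U$ with residue zero has a unique primitive with $a_0=0$. A function $g$ on $U$ with $dg=kg\,dz/z$, where $k\in\bZ$, equals $a_kz^{[k]}$.
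\end{Lemma}

\begin{proof}
Compare coefficients, using $dz^{[k]}=kz^{[k]}dz/z$. At a node, this formula holds for $k<0$ because $dw/w=-dz/z$.
\end{proof}

\subsection{Log structures on a family of curves}

Let $T^\dagger$ be a log space with a morphism $T\to S$. As in \cite[Section~5.3]{FS}, a \emph{log curve structure} on $C_T$ is a map to $M_T$ from the pullback of the divisorial log structure of the stack of prestable curves. Near $s$, this is the same as a choice of sections
\[
\ell_e\in\Gamma(T,M_T)\quad\text{with}\quad\alpha(\ell_e)=\varepsilon_e,
\]
one for each node of $C_s$. It determines a log structure $M_{C_T}$ with the following local description; see \cite{FKato} or \cite[Section~5.3]{FS}. At general points it is $\pi^*M_T$. Near a marking, one freely adjoins a section $\tilde z$ lifting $z$. Near a node, one adjoins lifts $\tilde z,\tilde w$ of $z,w$ subject to $\tilde z\tilde w=\ell_e$. There is a canonical homomorphism
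\[
\dlog:M_{C_T}^\gp\to\omega
\]
which kills $M_T$, sends a unit $h$ to $dh/h$, and sends $\tilde z$ to $dz/z$. We put $\tilde z^{[k]}=\tilde w^{-k}$ at a node if $k<0$, and $\tilde z^{[k]}=\tilde z^k$ otherwise. Near a general point we only use $\tilde z^{[0]}=1$.

\begin{Lemma}\label{lem:kernel}
The kernel of $\dlog$ is $\pi^{-1}M_T^\gp$. For a standard neighborhood $U$ and $m\in\Gamma(U_T,M_{C_T}^\gp)$, the residue of $\dlog m$ is a locally constant integer.
\end{Lemma}

\begin{proof}
The map $\pi^{-1}M_T^\gp\to M_{C_T}^\gp$ is injective at general points, and hence everywhere, as these are dense in each fibre. A germ of $M_{C_T}^\gp$ has the form $qe^g\tilde z^k$, where $q\in M_T^\gp$, $g$ is a function, and $k=0$ at a general point. Its image under $\dlog$ is $dg+k\,dz/z$. If this vanishes, then taking residues gives $k=0$, and then $g\in\clO_T$ by Lemma~\ref{lem:calculus}.

For the second assertion, fix $t\in T$. The class of $m$ in the ghost sheaf is constant along the circle $|z|=\rho'$ in the fibre over $t$. So $m=qh$ near this circle, with $q\in M_{T,t}^\gp$ and $h$ a unit. Local logarithms of $h$ differ by elements of $2\pi i\bZ$, so $\oint dh/h\in2\pi i\bZ$.
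\end{proof}

\section{Log derivatives}\label{sec:derivatives}

\begin{Notation}
Throughout this section, $N$ is an arbitrary fine log structure on $C$. Later it will be $f^*M_X$.
\end{Notation}

\subsection{Flat charts and lifts}

\begin{Definition}\label{def:lift}
A \emph{log derivative} on $N$ is a homomorphism $\nabla:N^\gp\to\omega$ such that $\alpha(m)\nabla m=d\alpha(m)$ for all local sections $m$ of $N$.

Let $T^\dagger$ be a log space with a morphism $T\to S$. A \emph{lift} of $\nabla$ over $T^\dagger$ consists of a log curve structure on $C_T$ and a homomorphism $\phi:N_T\to M_{C_T}^\gp$ such that
\begin{enumerate}[(i)]
\item $\phi$ is the identity on $\clO^\times$,
\item away from the markings, $\phi$ is a map of log structures $N_T\to M_{C_T}$, and
\item $\dlog\circ\,\phi$ is the pullback of $\nabla$.
\end{enumerate}
\end{Definition}

Fix a log derivative $\nabla$. Since germs of units have logarithms, the map $m\mapsto\Res\nabla m$ at a point $x\in C_s$ descends to a homomorphism
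\[
u_x:\ol N_x^\gp\to\clO_{S,s}.
\]
It vanishes if $x$ is general. We say that $\nabla$ has \emph{integral residues} over $s$ if every $u_x$ takes values in $\bZ\subset\clO_{S,s}$.

\begin{Lemma}\label{lem:flat-chart}
Suppose that $u=u_x$ takes values in $\bZ$, and put $P=\ol N_x$. On a sufficiently small standard neighborhood $U$ of $x$, there is a chart $\chi:P\to\Gamma(U,N)$ with
\[
\nabla\chi(p)=u(p)\frac{dz}z\qquad\text{and}\qquad\alpha(\chi(p))=a_pz^{[u(p)]}
\]
for all $p\in P$. Here $a_p$ is a function on $S$, taken to be zero if $z^{[u(p)]}=0$.
\end{Lemma}

\begin{proof}
Choose a chart $\chi_0$ as in \ref{ss:background}(a). The form $\nabla\chi_0(p)-u(p)dz/z$ has residue zero. Let $g_p$ be its primitive from Lemma~\ref{lem:calculus}. By uniqueness, $g_p$ is additive in $p$. So $\chi(p)=e^{-g_p}\chi_0(p)$ is a chart, and it satisfies the first equation. The second equation follows from the last assertion of Lemma~\ref{lem:calculus}.
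\end{proof}

We call $(U,\chi)$ a \emph{flat chart}.

\begin{Lemma}\label{lem:local-lift}
Let $(U,\chi)$ be a flat chart and let $G$ be a finite generating set of $P$. Fix a log curve structure on $C_T$. Then the formula
\begin{equation}\label{eqn:local-lift}
\phi(\chi(p))=g_p\,\tilde z^{[u(p)]}\qquad(p\in G)
\end{equation}
is a bijection between homomorphisms $\phi$ on $U_T$ satisfying (i)--(iii) and collections $g_p\in\Gamma(T,M_T)$ such that $\alpha(g_p)=a_p$ and
\begin{equation}\label{eqn:chart-relations}
\prod_{p\in G}\big(g_p\,\tilde z^{[u(p)]}\big)^{n_p}=1\qquad\text{for $n$ in a basis of }\ker(\bZ^G\to P^\gp).
\end{equation}
The left side of \eqref{eqn:chart-relations} is a Laurent monomial in the $g_p$ and, at a node, $\ell_e$.
\end{Lemma}

\begin{proof}
The last assertion holds because $\sum n_pu(p)=0$ and $\tilde w=\ell_e\tilde z^{-1}$.

Given $\phi$, condition (iii) and Lemma~\ref{lem:kernel} show that \eqref{eqn:local-lift} holds for a unique $g_p\in\Gamma(T,M_T^\gp)$. Every fibre of $U_T$ contains a general point at which $\tilde z^{[u(p)]}$ is a unit. At such a point, (ii) gives $g_p\in M_T$ and $\alpha(g_p)=a_p$. The relations \eqref{eqn:chart-relations} hold because $\phi\circ\chi$ is a homomorphism.

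Conversely, the relations make \eqref{eqn:local-lift} extend to a homomorphism $P\to\Gamma(U_T,M_{C_T}^\gp)$. Away from the marking, it takes values in $M_{C_T}$ and is compatible with $\alpha$, as one sees on generators. At a marked point, the face of $P$ on which $\alpha\circ\chi$ is invertible is generated by those $p\in G$ for which $u(p)=0$ and $a_p$ is invertible. For these we have $g_p=a_p=\alpha(\chi(p))$. So the homomorphism extends uniquely to $N_T$ over all of $U_T$ subject to (i), and the extension satisfies (ii) and (iii).
\end{proof}

\subsection{Periods}

\begin{Construction}\label{cons:period}
Suppose that $\nabla$ has integral residues over $s$, and put $R=\clO_{S,s}$. Let $C^\circ=\bigsqcup_vC_v^\circ$ be the set of general points of $C_s$. Let $F$ be the subsheaf of the sheaf-theoretic restriction $N|_{C^\circ}$ consisting of the sections $m$ with $\nabla m=0$.

In a flat chart at a general point, $a_p(s)=0$ for all $p\neq0$. Hence $N=P\oplus\clO_C^\times$ along $U\cap C_s$, and $F=P\oplus R^\times$ there. It follows that $F$ is locally constant, that $F/R^\times=\ol N|_{C^\circ}$, and that $\alpha$ maps $F$ to the constant sheaf $R$.

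Choose a flat chart $\chi:P\to N$ at each node. For $p\in P$, define sections of $F$ on the first and second punctured branches by
\begin{equation}\label{eqn:pm}
p^+=\chi(p)z^{-u(p)}\qquad\text{and}\qquad p^-=\chi(p)w^{u(p)}.
\end{equation}
Choose base points $b_v\in C_v^\circ$, and use fixed paths to transport $p^\pm$ to them. Choose finite subsets $G_v\subset F_{b_v}$ whose images generate $P_v:=\ol N_{b_v}$.

The \emph{period system} at $s$ is the following binomial system on the germ $(S,s)$. It has an unknown $\ell_e$ with value $\varepsilon_e$ for each node, and an unknown $[m]$ with value $\alpha(m)$ for each $m\in G_v$. Any other element of $F_{b_v}$ can be written as $c\prod m^{n_m}$ with $c\in R^\times$. We choose such an expression, and use square brackets around the element to denote $c\prod[m]^{n_m}$. The relations are:
\begin{enumerate}[(P1)]
\item $\prod[m]^{n_m}=\prod m^{n_m}\in R^\times$, for $n$ in a basis of $\ker(\bZ^{G_v}\to P_v^\gp)$;
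\item $[\gamma m]=[m]$, for $m\in G_v$ and $\gamma$ in a finite generating set of $\pi_1(C_v^\circ,b_v)$;
\item $[p^-]=[p^+]\,\ell_e^{u(p)}$, for each node $e$ and $p$ in a finite generating set of its monoid $P$.
\end{enumerate}
Let $W_s$ and $\Pi_s$ be given by Construction~\ref{cons:toric}. We call $\Pi_s$ the \emph{period map}.
\end{Construction}

\begin{Definition}\label{def:period}
We say that $\nabla$ satisfies the \emph{period conditions} at $s$ if it has integral residues over $s$ and $\Pi_s$ factors through $W_s$.
\end{Definition}

Theorem~\ref{thm:lifts} will show that this does not depend on the choices.

\begin{Discussion}\label{disc:tau}
Consider a solution of the period system over a germ $(T^\dagger,t)$ mapping to $(S,s)$. Relation (P1) says that $m\mapsto[m]$ extends to a homomorphism $F_{b_v}\to M_{T,t}$ which is the natural map on $R^\times$. Relation (P2) says that this homomorphism is invariant under monodromy. So a solution is the same as a homomorphism $\tau$ from $F$ to the constant sheaf $M_{T,t}$ with $\alpha\circ\tau=\alpha$, together with elements $\ell_e\in M_{T,t}$ such that
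\begin{equation}\label{eqn:tau}
\alpha(\ell_e)=\varepsilon_e\qquad\text{and}\qquad\tau(p^-)=\tau(p^+)\,\ell_e^{u(p)}\quad\text{for all }p.
\end{equation}
\end{Discussion}

\subsection{The universal lift}

\begin{Theorem}\label{thm:lifts}
The functor of lifts of $\nabla$ is represented by a closed subspace $Z\subset S$ with a fine log structure. Near a point $s\in S$, it is obtained as follows. Let $S_1\subset S$ be defined by the equations
\[
\exp(2\pi i\,u_x(p))=1\qquad(x\in C_s\text{ special},\ p\in\ol N_x).
\]
Then $Z\subset S_1$. If $s\in S_1$, the germ of $Z^\dagger$ at $s$ is $\Pi_s^{-1}(W_s)$, where the period system is formed over $S_1$.

In particular, $Z=S$ near $s$ if and only if $\nabla$ satisfies the period conditions at $s$.
\end{Theorem}

\begin{proof}
Lifts form a sheaf, and representing objects are unique up to unique isomorphism. So we may work near $s$. We proceed in four steps.

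\step{1} We reduce to the case of integral residues. Choose charts for $N$ on standard neighborhoods of the special points of $C_s$. The residues of their generators are functions on $S$, and they define $S_1$. If there is a lift over $T^\dagger$, then these functions pull back to locally constant integers on $T$ by Lemma~\ref{lem:kernel}. Hence $T\to S$ factors through $S_1$. We may therefore replace $S$ by $S_1$ and assume that $s\in S_1$. Then $\nabla$ has integral residues over $s$.

\step{2} We construct an auxiliary binomial system on a neighborhood of $s$. Choose finitely many flat charts $(U_i,\chi_i:P_i\to N)$ and nonempty compact sets $K_i\subset U_i\cap C_s$ which cover $C_s$. We use one chart at each special point, with these pairwise disjoint, and centre all the others at general points. At the nodes we use the charts of Construction~\ref{cons:period}. The overlaps $U_i\cap U_j$ for $i\neq j$ then consist of general points.

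Our unknowns are the $\ell_e$, with values $\varepsilon_e$, and the sections $g_{i,p}$ of Lemma~\ref{lem:local-lift} for all $i$, with values $a_{i,p}$. We impose the relations \eqref{eqn:chart-relations}. A solution so far is a log curve structure together with a homomorphism $\phi_i$ satisfying (i)--(iii) on each $U_{i,T}$.

For $i\ne j$, cover $K_i\cap K_j$ by finitely many standard neighborhoods $V\subset U_i\cap U_j$ of points of $K_i\cap K_j$. Take them so small that the following hold on $V$. First, if $U_i$ or $U_j$ is centred at a special point, then its coordinate on the branch through the centre of $V$ is invertible. Second, for each generator $p$ of $P_i$ we have $\chi_i(p)=h\chi_j(p')$ with $p'\in P_j$ and $h\in\Gamma(V,\clO^\times)$.

Substitute \eqref{eqn:local-lift}, and use $\tilde z\tilde w=\ell_e$ to eliminate the non-invertible coordinate at a node. On $V_T$ we obtain
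\[
\phi_i(\chi_i(p))=A\,h_1\qquad\text{and}\qquad\phi_j(\chi_i(p))=A'h_2,
\]
where $A,A'$ are Laurent monomials in the unknowns and $h_1,h_2$ are units on $V$ which do not depend on $T$. Explicitly, $h_1$ is $z_i^{u_i(p)}$ or $w_i^{-u_i(p)}$, and $h_2$ is $h$ times the corresponding function for $p'$. Both $dh_1/h_1$ and $dh_2/h_2$ equal $\nabla\chi_i(p)$. By Lemma~\ref{lem:calculus}, $c=h_2/h_1$ is a unit on $S$. Thus $\phi_i=\phi_j$ on $V_T$ if and only if the finitely many relations $A/A'=c$ hold. We add these relations, for all $i$, $j$ and $V$.

\step{3} We show that, after shrinking $S$, solutions of this system are the same as lifts. Let $V_{ij}$ be the union of the sets $V$ chosen for $i,j$. The compact sets $K_i\setminus V_{ij}$ and $K_j\setminus V_{ij}$ are disjoint. So there are open sets $K_i\subset U_i'\subset U_i$ with $U_i'\cap U_j'\subset V_{ij}$. Since $\pi$ is proper and open, we may shrink $S$ so that the $U_i'$ cover $C$ and each of them meets every fibre.

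A lift gives a solution by restriction. Given a solution, the homomorphisms $\phi_i|_{U'_{i,T}}$ glue to a lift $\phi$. The restriction of $\phi$ to $U_{i,T}$ equals $\phi_i$, because the sections $g_{i,p}$ can be read off from \eqref{eqn:local-lift} on $U'_{i,T}$. So the two constructions are mutually inverse. By Proposition~\ref{prop:binomial}, the functor of lifts is represented by a closed subspace with a fine log structure.

\step{4} It remains to identify lifts over a germ $(T^\dagger,t)\to(S,s)$ with the pairs $(\tau,\ell)$ of Discussion~\ref{disc:tau}. Given a lift, let $\tau$ be the restriction of $\phi$ to $F$. It takes values in $M_{T,t}$ by Lemma~\ref{lem:kernel} and (ii). It satisfies \eqref{eqn:tau} by \eqref{eqn:local-lift}.

Define $p^+$ by \eqref{eqn:pm} in every flat chart, not only at the nodes. Then \eqref{eqn:local-lift} gives
\[
g_{i,p}=\begin{cases}\tau(p^-)&\text{if $U_i$ is centred at a node and }u_i(p)<0,\\ \tau(p^+)&\text{otherwise.}\end{cases}
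\]
So the lift is determined by $(\tau,\ell)$.

Conversely, given $(\tau,\ell)$, define $g_{i,p}$ by this formula. Then $\alpha(g_{i,p})=a_{i,p}$. By \eqref{eqn:tau}, in all cases
\[
g_{i,p}\,\tilde z^{[u_i(p)]}=\tau(p^+)\,\tilde z^{u_i(p)}.
\]
The right side is multiplicative in $p$, so \eqref{eqn:chart-relations} holds and we obtain homomorphisms $\phi_i$. Again by \eqref{eqn:tau}, they satisfy $\phi_i(p^\pm)=\tau(p^\pm)$. These elements generate $F$ modulo $R^\times$, so $\phi_i$ restricts to $\tau$ on $F|_{U_i\cap C^\circ}$. Since $F$ and $\clO^\times$ generate $N$ along $C^\circ$, the germs of $\phi_i$ and $\phi_j$ agree at the centre of each $V$. Hence the relations $A/A'=c$ hold near $t$, and Step~3 gives a lift inducing $(\tau,\ell)$. Proposition~\ref{prop:binomial} now identifies the germ of $Z^\dagger$ with $\Pi_s^{-1}(W_s)$.
\end{proof}

\subsection{The algebraic case}

Suppose now that $S$ is a scheme and that $C$, $N$ and $\nabla$ are algebraic. Definition~\ref{def:lift} makes sense over log schemes. Let $Z^\dagger$ be the log space given by Theorem~\ref{thm:lifts} for the analytification.

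We use the following case of \cite[Theorem~1.1]{Wise1}: the functor which sends a fine log scheme $T^\dagger$ over $S$ to the set of log curve structures on $C_T$ together with a map of log structures $N_T\to M_{C_T}$ is represented by an algebraic space, locally of finite type over $S$, with a fine log structure.

\begin{Proposition}\label{prop:algebraic}
The functor of algebraic lifts is represented by a log scheme $H^\dagger$. The morphism $H\to S$ is a monomorphism, and the analytification of $H^\dagger$ is $Z^\dagger$.
\end{Proposition}

\begin{proof}
We first show that the functor is represented by a log algebraic space $H^\dagger$ which has the same points as $Z^\dagger$ with values in Artinian log schemes. This may be checked \'etale locally on $S$.

\step{1} We reduce to the case where the residues at the markings vanish. We may assume that each marking has an \'etale neighborhood $U\to C$, which is an isomorphism over the marking, with a chart $\chi:P\to\Gamma(U,N)$ and an equation $z$ for the marking. The residues of a lift are locally constant integers. So both the algebraic and the analytic functor are disjoint unions, indexed by the possible homomorphisms $u:P\to\bZ$, of the corresponding functors over the closed subschemes $\{\Res\nabla\chi=u\}$. We restrict to one of these.

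By Lemma~\ref{lem:flat-chart}, the functions $z^{-u(p)}\alpha(\chi(p))$ are regular. They define a log structure on $U$ with a chart $\chi'$. Glue it to $N$ off the marking by $\chi'(p)=z^{-u(p)}\chi(p)$. Doing this at each marking gives a log structure $N'$, to which $\nabla$ extends with zero residues at the markings. The formula $\phi(\chi(p))=\tilde z^{u(p)}\phi'(\chi'(p))$ matches lifts for $N$ with lifts for $N'$, in both categories. So we may replace $N$ by $N'$.

\step{2} Now every lift is a map of log structures on all of $C_T$, since no power of $\tilde z$ occurs at the markings. Condition (iii) is an equality of two linear maps from a coherent sheaf of log differentials to $\omega$, so it is a closed condition \cite[7.7.8]{EGA}. Wise's theorem therefore gives $H^\dagger$.

Let $T$ be Artinian, so that $C_T$ is projective. We claim that every analytic map $N_T\to M_{C_T}$ is algebraic. Outside finitely many points, both ghost sheaves are locally constant with finite monodromy. In either topology, a map between them is given by the same data: monodromy-equivariant maps of the general stalks, and maps of the remaining stalks which are compatible with generization along each branch. So the map of ghost sheaves is algebraic. Maps of log structures inducing it are the sections of a scheme which is affine and of finite type over $C_T$; see \cite[Lemma~2.12]{GS} and \cite[Section~2]{Wise1}. In a chart, this scheme is the closed subscheme of the torsor of lifts of the chart on which the two structure maps agree. The same description holds analytically, and analytic sections are algebraic by GAGA. This proves the claim.

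\step{3} For an Artinian scheme $T$ over $S$, consider the category of log structures on $T$ equipped with a lift. Its connected components are the $T$-points of $H$ over $S$, and the final object of each component is the strict log morphism. The same holds for $Z$. Since $Z\subset S^\an$ is a subspace, $H\to S$ is unramified and injective on $\bC$-points. Its diagonal is thus a surjective open immersion, so it is a monomorphism. In particular it is separated and locally quasi-finite, and $H$ is a scheme \cite[Tag~03XX]{Stacks}. The universal lift induces a log morphism from the analytification of $H^\dagger$ to $Z^\dagger$. It is strict and bijective on Artinian points, so it is an isomorphism.
\end{proof}

\section{Log maps}\label{sec:maps}

\begin{Notation}
We return to $X^\dagger\to B^\dagger$, in either the algebraic or the analytic category. A \emph{family of prestable maps} over $S$ is a family of pointed prestable curves with compatible morphisms $f:C\to X$ and $b:S\to B$. We write $N=f^*M_X$ and let $\iota:\pi^{-1}b^*M_B\to N$ be the natural map.
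\end{Notation}

\subsection{Algebraic and symplectic log maps}

By the universal property of log differentials \cite[Section~1]{Kato}, a log derivative of $f$ in the sense of the introduction is a log derivative $\nabla$ on $N$ with $\nabla\circ\iota=0$.

\begin{Definition}
A \emph{family of symplectic log maps} over $S$ is a family of prestable maps with a log derivative which satisfies the period conditions at every point of $S$. For a scheme $S$, the conditions are imposed on $S^\an$.

A \emph{family of log maps} over $T^\dagger$ is a family of prestable maps over $T$ together with a log curve structure, a map of log structures $b^\flat:b^*M_B\to M_T$, and a homomorphism $\phi:N\to M_C^\gp$ which satisfies (i) and (ii) of Definition~\ref{def:lift} and $\phi\circ\iota=b^\flat$. Its \emph{log derivative} is $\dlog\circ\,\phi$. The residues $u_x$ of the log derivative form the \emph{contact datum} of a fibre.
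\end{Definition}

\begin{Remark}\label{rem:punctured}
At a marked point $x$, we have $\phi(m)=qh\tilde z^{k}$ with $q\in M_T$, $h$ a unit and $k=u_x(m)$. If these integers are all nonnegative, then $\phi$ is a map of log structures everywhere and we have a log map in the usual sense. In general, the identity $\alpha(m)=\alpha(q)hz^k$ off the marking forces $\alpha(q)=0$ whenever $k<0$. So the subsheaf generated by $M_C$ and the image of $\phi$ is a puncturing as in \cite[Definition~2.1]{ACGS-punc}, and over fs bases we recover the pre-stable punctured maps of that paper.
\end{Remark}

\begin{Lemma}\label{lem:base}
Let $\nabla$ be a log derivative of a family of prestable maps over $T$. The families of log maps over $T^\dagger$ with this underlying family and this log derivative are exactly the lifts of $\nabla$.
\end{Lemma}

\begin{proof}
We must show that a lift determines $b^\flat$. As $\nabla\circ\iota=0$, Lemma~\ref{lem:kernel} shows that $\phi\circ\iota$ takes values in $\pi^{-1}M_T^\gp$. The fibres of $\pi$ are connected, so it descends uniquely to a homomorphism $b^*M_B\to M_T^\gp$. This is a map of log structures by (ii), applied at general points.
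\end{proof}

\subsection{Families over a point}

Over a point, the period conditions split into a tropical and an analytic condition on the contact datum. Fix a prestable map $(C,\mathbf x,f)$. Consider collections $\mathbf u$ of homomorphisms $u_x:\ol N_x^\gp\to\bZ$, one for each special point, which vanish on the image of $\iota$ and satisfy the following.
\begin{enumerate}[(S1)]
\item There are numbers $\lambda_e>0$ and a homomorphism $\delta$ from $\ol N|_{C^\circ}$ to the constant sheaf $\bR_{\ge0}$, positive on nonzero germs, with the following property. If $x$ is the node $e$ and $p\in\ol N_x$, then the value of $\delta(p)$ on the second branch minus its value on the first is $\lambda_eu_x(p)$.
\item There is a homomorphism $\zeta:N^\gp|_{C^\circ}\to\clO^\times_{C^\circ}$ which is the identity on units and has the following properties. At a marked point $x$, the function $\zeta(m)$ is meromorphic of order $u_x(m)$ for all $m\in N_x$. At a node $x$, there are coordinates $z',w'$ on the two branches such that, for all $m\in N_x$, the functions $\zeta(m)(z')^{-u_x(m)}$ and $\zeta(m)(w')^{u_x(m)}$ have the same limit in $\bC^\times$.
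\end{enumerate}

For an snc pair, $\zeta$ is given by pairing frames of $L_j^\vee$ with meromorphic sections $\zeta_{v,j}$ of $L_j$, where $\zeta_{v,j}=\sigma_j$ if $f(C_v)\not\subset D_j$. So (S1) and (S2) are the conditions which define a symplectic log map in \cite[Sections~1.1.2 and~6.2]{FS}.

\begin{Proposition}\label{prop:points}
Taking residues is a bijection from the log derivatives of $(C,\mathbf x,f)$ which satisfy the period conditions to the collections $\mathbf u$ which satisfy (S1) and (S2).
\end{Proposition}

\begin{proof}
Let $\nabla$ have integral residues. By Proposition~\ref{prop:binomial}, it satisfies the period conditions if and only if the period system has a solution over some log point. By \ref{ss:background}(a) and (f), we may take this to be the standard log point, with log structure $\bC^\times\oplus\bN$. In the notation of Discussion~\ref{disc:tau}, write $\tau=(\kappa,\delta)$ and $\ell_e=(\theta_e,\lambda_e)$.

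The conditions on $(\delta,\lambda)$ are those of (S1), with integer values. They form a finite homogeneous system of linear equations and strict inequalities with integer coefficients. So they have an integer solution if and only if they have a real one.

The conditions on $(\kappa,\theta)$ are that $\kappa:F\to\bC^\times$ is the identity on $\bC^\times$ and that $\kappa(p^-)=\kappa(p^+)\theta_e^{u(p)}$. Homomorphisms $\kappa$ with the first property correspond, by restriction, to homomorphisms $\zeta$ which are the identity on units and satisfy $d\zeta/\zeta=\nabla$. On the two branches at a node we have
\[
\zeta(\chi(p))=\kappa(p^+)z^{u(p)}\qquad\text{and}\qquad\zeta(\chi(p))=\kappa(p^-)w^{-u(p)},
\]
and the first formula also holds at marked points. So the second property is the matching condition in (S2), with $\theta_e=(dz/dz')(dw/dw')$ evaluated at the node. This shows that the map in the statement is well defined.

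For surjectivity, let $\mathbf u$ satisfy (S1) and (S2), and put $\nabla=d\zeta/\zeta$. These forms have at most simple poles, with opposite residues at each node. So $\nabla$ extends to a homomorphism $N^\gp\to\omega$ with residues $\mathbf u$. Near a general point, either $\alpha(m)$ vanishes identically or $\alpha(m)=\zeta(m)$ on a dense open set. In both cases $\alpha(m)\nabla m=d\alpha(m)$. For $m$ in the image of $\iota$, the function $\zeta(m)$ has no zeros or poles on the normalization of $C$, so $\nabla m=0$. Thus $\nabla$ is a log derivative of $f$, and it satisfies the period conditions by the preceding paragraphs.

For injectivity, let $\zeta$ and $\zeta'$ arise from two log derivatives with the same residues. The ratio $\zeta/\zeta'$ factors through $\ol N^\gp$. For $p\in P_v$, continuing $(\zeta/\zeta')(p)$ along $C_v^\circ$ gives a function with finitely many branches, by \ref{ss:background}(f). Near a special point $x$, each branch comes from an element of $\ol N_x$ by \ref{ss:background}(a), and is therefore bounded. The elementary symmetric functions of the branches are then constant. So $\zeta/\zeta'$ is locally constant and the two log derivatives agree.
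\end{proof}

\subsection{Comparison in the fine case}

Following \cite{FS}, a log map over a log point is \emph{fine-basic} if it is final among log maps over log points with the same underlying map and contact datum. A family is fine-basic if all its fibres are.

\begin{Theorem}\label{thm:fine}
The log derivative of any family of log maps satisfies the period conditions. Conversely, a family of symplectic log maps over $S$ comes from a fine-basic family over a log structure on $S$, which is unique up to unique isomorphism. The resulting morphism $\fM^{\mathrm{fine}}\to\fD$ is a closed embedding in the analytic category. In the algebraic category, it is a representable monomorphism whose analytification is this closed embedding.

The ghost stalk of the base of a fine-basic family is the monoid $Q$ generated by the $P_v$ and by symbols $\rho_e$ in the group
\begin{equation}\label{eqn:Q}
\Big(\bigoplus_vP_v^\gp\oplus\bigoplus_e\bZ\rho_e\Big)\Big/\big(\gamma p=p,\ \ p^-=p^++u(p)\rho_e\big).
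\end{equation}
Here the first relations run over $p\in P_v$ and $\gamma\in\pi_1(C_v^\circ,b_v)$, and the second over the nodes $e$ and the elements $p$ of their ghost stalks.
\end{Theorem}

\begin{proof}
Let $S\to\fD$ be a morphism from a space. By Lemma~\ref{lem:base} and Theorem~\ref{thm:lifts}, the families of log maps over $T^\dagger$ which lift a given $T\to S\to\fD$ are the log morphisms $T^\dagger\to Z^\dagger$ over $S$.

Take $T=S$. A family of log maps then exists for some log structure on $S$ if and only if $Z=S$, that is, if and only if the period conditions hold everywhere. This proves the first assertion.

Next take $S$ to be a point. By Proposition~\ref{prop:points}, fixing the contact datum of a log map is the same as fixing its log derivative. So a log map over a log point $T^\dagger$ is fine-basic if and only if $T^\dagger\to Z^\dagger$ is an isomorphism. The formation of $Z^\dagger$ commutes with base change on $S$. Hence, by \ref{ss:background}(b), a general family is fine-basic if and only if $T^\dagger\to Z^\dagger$ is strict. Strict log morphisms to $Z^\dagger$ are equivalent to morphisms to $Z$, and therefore $\fM^{\mathrm{fine}}\times_\fD S=Z$.

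For schemes, the same argument applies with $H^\dagger$ from Proposition~\ref{prop:algebraic}. Here we use that $H\to S$ is an isomorphism if and only if its analytification is \cite[XII.3.1]{SGA1}. Finally, \eqref{eqn:Q} is the ghost stalk given by Proposition~\ref{prop:binomial} for the period system.
\end{proof}

\begin{Remark}
In the algebraic case, any open and closed subscheme of $H$ which is of finite type over $S$ is a closed subscheme of $S$, by \cite[XII.3.2]{SGA1}. For a projective fs target, this applies to ordinary stable log maps with fixed numerical data, by the boundedness theorem of \cite{ACMW} and the surjectivity of saturation. For snc pairs, Theorem~\ref{thm:closure} gives Zariski closedness without using boundedness.
\end{Remark}

\subsection{Comparison in the fine saturated case}

Consider the category of log maps over fs log points with a given underlying map and contact datum. An object is \emph{fs-basic} if it is final in its connected component. A family over an fs base is fs-basic if all its fibres are. This agrees with \cite[Section~6.5]{FS} and, by \cite[Proposition~1.24]{GS}, with basicness in the sense of Gross and Siebert.

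\begin{Theorem}\label{thm:fs}
A family of symplectic log maps over $S$ determines a finite surjective morphism $S^\sat\to S$, compatible with base change, whose sections correspond bijectively to the fs-basic families lifting it. Over the analytic germ at $s$, we have
\[
S^\sat=S\times_{W_s}W_s^\nu,
\]
where $W_s^\nu$ is the normalization of $W_s$. The fibre over $s$ is isomorphic to $\Spec\bC[Q^\sat]/(Q\setminus\{0\})$, with $Q$ as in Theorem~\ref{thm:fine}. It has exactly $|Q^\gp_{\mathrm{tor}}|$ points.
\end{Theorem}

\begin{proof}
Let $S^\sat$ be the saturation of the base $S^\dagger$ of the fine-basic family. Lifts over an fs base $T^\dagger$ are log morphisms to $S^\dagger$, hence to its saturation. Over a point of $S$, the connected components of the category of lifts over fs log points are the points of the fibre of $S^\sat$, and their final objects are the strict log morphisms. So fs-basic families correspond to morphisms to $S^\sat$.

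The two formulas follow from \ref{ss:background}(d) and (e). For the first we use the chart $\Pi_s:S\to W_s$, and for the second a chart by $Q$ as in \ref{ss:background}(a). A point of the fibre is a monoid map $Q^\sat\to(\bC,\cdot)$ which vanishes on $Q\setminus\{0\}$. Every non-torsion element of $Q^\sat$ has a multiple in $Q\setminus\{0\}$, and the torsion elements are exactly the units, since $Q$ is sharp. So these maps are the characters of $Q^\gp_{\mathrm{tor}}$, extended by zero.
\end{proof}

Lifts are counted here with the underlying map held fixed. Points of a coarse moduli space correspond to their orbits under automorphisms of that map.

\section{Smooth snc pairs}\label{sec:snc}

\subsection{The equations}\label{ss:equations}

Line bundles with sections $(L_j,\sigma_j)_{j=1}^r$ on $C$ determine a log structure $N$. It is generated by the local frames $m$ of the $L_j^\vee$, with $\alpha(m)=\langle m,\sigma_j\rangle$. For a map to $(X,D)$ this is $f^*M_X$; see \cite[Section~4]{FS}. A log derivative $\nabla$ defines a connection $m\mapsto m\otimes\nabla m$ on each $L_j^\vee$. The identity $\alpha(m)\nabla m=d\alpha(m)$ says that $\sigma_j$ is flat for the dual connection $\nabla_j$. So $\fL^\nabla$ is the stack of log derivatives over $\fL$.

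We check that Definition~\ref{def:period} reduces to (I) and (II) of \ref{sss:intro-snc}. Take $G_v$ to consist of one flat frame of each $L_j^\vee$. The monodromy around a special point is $\exp(\pm2\pi i\Res)$, and (P2) says that each monodromy factor equals $1$. So integrality of the residues and (P2) together are condition (I).

At a node, Lemma~\ref{lem:flat-chart} provides a frame $h$ as in \eqref{eqn:frames}. If $m_{v,j}$ is dual to $\zeta_{v,j}$, then $[m_{v,j}]$ has value $t_{v,j}$, and (P3) reads
\[
[m_{v',j}]=c_{e,j}[m_{v,j}]\,\ell_e^{\mu_{e,j}}.
\]
If $\sigma_j$ does not vanish at the node, this relation involves only unknowns with invertible values and holds automatically. The same is true of (P1). Adding or omitting such relations does not change the solutions, so by Proposition~\ref{prop:binomial} what remains is condition (II).

\subsection{The moduli stack as a closure}

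\begin{Theorem}\label{thm:closure}
For $\bmu\in\bN^{n\times r}$, lifts with residues $\bmu$ at the markings are represented over $\fL^\nabla$ by $\fZ_\bmu$ with a fine log structure, whose saturation is $\fZ_\bmu^\nu$. Consequently, Theorem~\ref{C} holds.
\end{Theorem}

\begin{proof}
Let $S\to\fL^\nabla$ be a smooth morphism from a scheme. Let $H^\dagger$ be the open and closed part of the log scheme of Proposition~\ref{prop:algebraic} on which the residues at the markings are $\bmu$.

We first show that $H^\dagger$ is log smooth over $\bC$, following \cite{AW}. As $\bmu$ is nonnegative, a lift over $T^\dagger$ is a log curve structure with a map of log structures $N_T\to M_{C_T}$. By \cite[Section~4.3]{FS}, such a map consists of sections $\delta_j\in\Gamma(C_T,\ol M_{C_T})$ and isomorphisms of $(L_j,\sigma_j)$ with the line bundle and section associated to $\delta_j$.

Let $T^\dagger\subset T'^\dagger$ be a strict square-zero thickening. Locally on $T'$ the log curve extends, because the log stack of prestable curves is log smooth. The ghost sheaf does not change, so the $\delta_j$ extend. They define extensions of the pairs $(L_j,\sigma_j)$, a map of log structures, and hence a log derivative. This is a morphism $T'\to\fL^\nabla$ extending the given one on $T$. By smoothness, it lifts locally to an extension of $T\to S$. We have thus extended $T^\dagger\to H^\dagger$ over $T'^\dagger$.

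By Kato's criterion \cite[Theorem~3.5]{Kato}, $H^\dagger$ is \'etale locally strict and \'etale over $V_P^\dagger$ for some fine monoid $P$. By \ref{ss:background}(d) and (e), $H$ is reduced, the locus $H^0$ where its log structure is trivial is dense, and $H^\sat$ is its normalization.

A point of $S$ has a lift over the trivial log point if and only if its curve is smooth and no $\sigma_j$ vanishes identically. In that case $\nabla_j\sigma_j=0$ shows that $\sigma_j$ vanishes only at the markings, to the orders given by the residues. So $H^0$ maps bijectively onto the inverse image $U\subset S$ of $\fU_\bmu$.

By Theorem~\ref{thm:lifts} and Proposition~\ref{prop:algebraic}, $H^\an$ is a closed subspace of $S^\an$. It is reduced and contains $U$ as a dense subset. The analytic closure of a constructible set is its Zariski closure \cite[XII.2.3]{SGA1}. So $H\to S$ factors through the reduced closure $\ol U$, and $H\to\ol U$ is an isomorphism because its analytification is one. Reduced closure and normalization commute with smooth base change, which proves the first assertion. Theorem~\ref{C} follows by pulling back to $\ol{\mathcal M}_{g,n}(X,\beta)$ and applying Theorems~\ref{thm:fine} and~\ref{thm:fs}.
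\end{proof}

In particular, the saturation data of \cite[Section~6.5]{FS} correspond to the local analytic branches of $\fZ_\bmu$.

\subsection{Log Gromov convergence}

Let $X$ be projective. As usual, we identify Gromov convergence of stable maps with convergence in the analytic topology \cite{Siebert}. A Gromov convergent sequence is then represented by points $s_k\to s$ in the base $S$ of a local universal family. Suppose that each of these stable maps underlies a symplectic log map, with meromorphic sections $\zeta_j^{(k)}$ of $L_j$ on the components of $C_{s_k}$ and $\zeta_{v,j}$ on those of $C_s$. \emph{Log Gromov convergence} asks that, for all $v$ and $j$, suitable constant multiples of $\zeta_j^{(k)}$ converge to $\zeta_{v,j}$ uniformly on compact subsets of $C_v^\circ$; see \cite[Definition~3.7]{FT} and \cite[Section~6.7]{FS}.

\begin{Corollary}\label{cor:gromov}
In this situation, the following are equivalent.
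\begin{enumerate}[(1)]
\item The sequence converges in the analytic space $\fM^{\mathrm{fine}}\times_{\fM(X)}S$.
\item The sequence log Gromov converges.
\item The log derivatives converge uniformly on compact subsets of $C^\circ$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) $\Rightarrow$ (2): Apply (I) to the universal family at the limit point. The resulting flat frames restrict to constant multiples of $\zeta_j^{(k)}$ on nearby fibres.

(2) $\Rightarrow$ (3): A connection is determined by a flat frame, so this follows from the Cauchy estimates.

(3) $\Rightarrow$ (1): Linear maps $f^*\Omega^1_X(\log D)\to\omega$ are parametrized by the linear space of a coherent sheaf on $S$ \cite[7.7.8]{EGA}. Choose finitely many local sections of $\pi$ through $C^\circ$ such that a linear map on $C_s$ is determined by its values at these points. By Nakayama's lemma, evaluation along the sections embeds the linear space as a closed subspace of a vector bundle near $s$. So the sequence converges in $\fD\times_{\fM(X)}S$, and Theorem~\ref{thm:fine} gives (1).
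\end{proof}

\subsection{Genus zero}

\begin{Corollary}\label{cor:genus0}
Let $g=0$, and let $\bmu\in\bN^{n\times r}$ satisfy $\sum_i\mu_{i,j}=\beta\cdot D_j$. Then the stack of fine-basic stable log maps of class $\beta$ with contact orders $\bmu$ is a closed substack of $\ol{\mathcal M}_{0,n}(X,\beta)$. If $r=1$, it is the scheme-theoretic locus where $\nabla_\bmu\sigma=0$. If moreover $D$ is very ample and $\beta\ne0$, it is Gathmann's stack of relative stable maps \cite[Section~1]{Gathmann}.
\end{Corollary}

\begin{proof}
Fix $j$ and drop it from the notation. Locally on the base, $L\cong\clO(\sum n_kp_k)$ for disjoint sections $p_k$ through general points. Let $\xi$ be the corresponding meromorphic section. Since $g=0$ and $\sum\mu_i=\sum n_k$, there is a unique section $\eta$ of $\omega(\sum p_k)$ with residues $\mu_i$ at $x_i$ and $-n_k$ at $p_k$. The formula $\nabla_\bmu\xi=-\eta\,\xi$ defines the unique connection on $L$ whose flat sections vanish to order $\mu_i$ at $x_i$. Hence the locus in $\fL^\nabla$ with residues $\bmu$ is the closed substack of $\fL$ where the degrees are correct and $\nabla_\bmu\sigma_j=0$ for all $j$. The first assertion now follows from Theorem~\ref{thm:closure}.

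For the second assertion, we show that (I) and (II) hold automatically on this locus when $r=1$. Applying the residue theorem successively to the leaves of the dual graph shows that $\eta$ has integer residues at the nodes. Each $C_v^\circ$ is a punctured sphere, so (I) holds.

Orient the edges so that $\mu_e\ge0$. Near a node we have $\sigma=az^{\mu_e}h$ by Lemma~\ref{lem:calculus}. Comparing with \eqref{eqn:frames} gives $a=c_et_v$ and $t_{v'}=a\varepsilon_e^{\mu_e}$. So $(\varepsilon,t,c)$ factors through the spectrum of
\[
A=\bC[\varepsilon_e,t_v,c_e^{\pm1}]\big/\big(t_{v'}-c_et_v\varepsilon_e^{\mu_e}\big).
\]
This spectrum equals $W$ provided that all $\varepsilon_e$ and $t_v$ are non-zerodivisors in $A$. We check this by induction, attaching one leaf at a time. If the new vertex is the head of its edge, or if $\mu_e=0$, then the new ring is $A[\varepsilon_e,c_e^{\pm1}]$ and the new $t$ is a product of non-zerodivisors. Otherwise the new ring is
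\[
A[c_e^{\pm1}][t_v,\varepsilon_e]\big/\big(t_v\varepsilon_e^{\mu_e}-c_e^{-1}t_{v'}\big).
\]
It is flat over $A$, because the morphism $(t,\varepsilon)\mapsto t\varepsilon^{\mu_e}$ is flat. So the old variables remain non-zerodivisors, and the new ones divide $t_{v'}$. This proves (II).

Finally, let $(X,D)$ be $\bP^m$ with a hyperplane. A stable map is a point of $\fL$ together with $m$ further sections of $L$, subject to open conditions. So $\ol{\mathcal M}_{g,n}(\bP^m,d)\to\fL$ is smooth wherever $H^1(C,L)=0$, and in genus $0$ this is everywhere. By Theorem~\ref{thm:closure}, the fine-basic stack is then the reduced closure of the locus of maps from smooth curves with tangency $\bmu$ which do not lie in the hyperplane. This is Gathmann's stack. For a very ample divisor, both stacks are pulled back from this case.
\end{proof}

We end with an example which shows why the statements above take the form they do.

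\begin{Example}\label{exa:quintic}
Let $X=\bP^6$ and let $D$ be a hyperplane. Let $C\subset D$ be the union of a rational normal quintic $C_v$ and a secant line $C_{v'}$, with one marked point of contact order $6$ on the line. Each pair $(\mu_1,\mu_2)$ of positive integers with sum $5$ is a contact datum at the two nodes. It satisfies (S1), and it satisfies (S2) after rescaling the coordinates at the nodes.
\begin{enumerate}[(1)]
\item \emph{Families cannot be defined fibre by fibre using contact data.} Since $H^1(C,\clO(1))=0$, Theorem~\ref{thm:closure} gives a family of log maps over a disc whose central fibre is $C$ with contact datum $(1,4)$, and whose other fibres are smooth and not contained in $D$. Replace the central contact datum by $(2,3)$. Every fibre is still a symplectic log map. But no family of log maps has these fibres, because the log derivative on the punctured disc determines the one at the origin.
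\item \emph{The closure in (II) is needed.} For $(2,3)$, the variety $W$ satisfies the equation $c_1\varepsilon_1^2=c_2\varepsilon_2^3$. This does not follow from $t_{v'}=c_1t_v\varepsilon_1^2=c_2t_v\varepsilon_2^3$.
\item \emph{In families, a saturation datum is not a discrete choice.} For $(2,3)$ we have $Q\cong\bN\oplus\langle2,3\rangle\subset\bN^2$. So this log map has a single fs-basic lift, while the fibre in Theorem~\ref{thm:fs} is $\Spec\bC[y]/(y^2)$. The constant family over the dual numbers therefore has a one-parameter family of fs-basic lifts. In particular, $\fM^{\mathrm{fs}}\to\fD$ is not an embedding.
\end{enumerate}
\end{Example}

\end{document}
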